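\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Si}{\Sigma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\newtheorem*{nota}{Notation}
\newtheorem*{statP}{Statement (P)}

\begin{document}

\title[The torsion function at finite and ideal points]{The torsion function at finite and ideal points:\\ a short proof and a counterexample}
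\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we revisit two theorems of B\'enard on the Reidemeister torsion of a one-cusped hyperbolic manifold, seen as a function on a geometric component of the character variety. We derive the first one, on regularity and zeros, from a single determinant identity. We show that the second one, which predicts a pole at certain ideal points, is false, and we replace it by an exact formula for the order of the torsion at those points.
\end{abstract}

\maketitle

\section{Introduction}

Torsion goes back to the work of Reidemeister \cite{Rei} and Franz \cite{Fra} on lens spaces. It attaches a number to a manifold equipped with an acyclic representation, and it becomes a function when the representation varies. For representations in $\SL_2(\mC)$, this function was computed by Kitano for the figure-eight knot \cite{Kit94} and by Tran for twist knots \cite{Tran}.
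\medbreak

We work in the setting of B\'enard's article \cite{Ben}, whose statements we quote from the arXiv version. Thus $M$ is a compact, connected, orientable 3-manifold with torus boundary and first Betti number one, and $X(M)$ is its $\SL_2(\mC)$-character variety. A component of $X(M)$ is \emph{of irreducible type} if it contains an irreducible character. For hyperbolic $M$, the main examples are the \emph{geometric components}, which are the curves passing through the lifts of the holonomy.
\medbreak

Our first result is a short proof of \cite[Theorem 1.1]{Ben}, in the following form.

\begin{theo}\label{theo:finite}
Let $X$ be a component of irreducible type of $X(M)$, for instance a geometric component. There is a regular function $\tor(M)\in\mC[X]$ with the following property. Let $\rho\colon\pi_1(M)\to\SL_2(\mC)$ be any representation whose character $\xi$ lies in $X$. Then $\tor(M)(\xi)=0$ if and only if $H^1(M,\rho)\neq0$. Otherwise $\rho$ is acyclic, and $\tor(M)(\xi)$ is its torsion.
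\end{theo}

Regularity was known before \cite{Ben}. Dunfield, Friedl and Jackson \cite[Theorem 1.5]{DFJ} and Kitayama \cite{Kitayama} proved it for the twisted Alexander polynomial. Porti \cite{Porti} proved it for the torsion on a geometric component, with an appendix to show that the trivial character does not lie on that component. B\'enard takes this last fact from the literature, and then argues with valuations and universal coefficients.

Our proof uses classical ingredients: the Fox calculus formula for the torsion \cite{Kit96}, Wada's identity between minors \cite{Wada}, and the idea of Kitano and Morifuji \cite{KM} of choosing a generator whose trace is not $2$. The simplification is that Wada's identity also excludes the trivial character, in a few lines. No valuation is needed, $X$ may have any dimension, and the singular points of $X$ are covered.
\medbreak

We turn to the behavior at infinity. When $X$ is a curve, Culler--Shalen theory associates incompressible surfaces $\Si\subset M$ to each ideal point $x$ of $X$. The traces of elements of $\pi_1(\Si)$ have finite limits at $x$, which are the traces of the \emph{residual representation}. Following \cite{Ben}, we call this representation \emph{non-trivial} if one of these limits is different from $2$. The second theorem of B\'enard \cite[Theorem 1.2]{Ben} is the following assertion.

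\begin{statP}
Let $x$ be an ideal point of a geometric component, with associated surface $\Si$. Suppose that
\begin{enumerate}[(a)]
\item $\Si$ consists of parallel copies of a connected surface,
\item cutting $M$ along one copy gives one or two handlebodies,
\item the residual representation is non-trivial,
\item the residual trace of the boundary curve of $\Si$ equals $2$.
\end{enumerate}
Then $\tor(M)$ has a pole at $x$.
\end{statP}

We give no simpler proof of (P), because it is false.

\begin{theo}\label{theo:counter}
There is a hyperbolic manifold $M$ with torus boundary, with $H_1(M;\mZ)=\mZ\oplus\mZ/2$ and
\begin{equation}\label{eq:group}
\pi_1(M)=\langle a,b,\mu \mid \mu a^3=a^3b^2\mu,\ \mu ba=b\mu\rangle,
\end{equation}
such that every geometric component of $X(M)$ has an ideal point satisfying (a), (b), (c) and (d) at which $\tor(M)$ \emph{vanishes}.
\end{theo}

The example is modelled on the twist knots, and it can be checked by hand. Our last result says what does hold under B\'enard's hypotheses. It treats separating and non-separating surfaces together, and it uses neither (a) nor (d).

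\begin{theo}\label{theo:ideal}
Let $X$ be a curve of irreducible type on which $\tor(M)$ is not identically zero, for instance a geometric component. Let $x$ be an ideal point, with valuation $v$ and associated surface $\Si$. Suppose that $\Si$ cuts $M$ into handlebodies, and that each component of $\Si$ has non-empty boundary and non-trivial residual representation. Then
\begin{equation}\label{eq:order}
v(\tor(M))=\tfrac12\chi(\Si)+v(\det\theta),
\end{equation}
where $\theta$ is the Mayer--Vietoris map \eqref{eq:theta}, an injective map between free $\mC[[t]]$-modules of the same rank.
\end{theo}

Here $\chi(\Si)$ counts all the parallel copies. The hypotheses follow from those of (P), since the region between two consecutive copies is a handlebody. As $v(\det\theta)\geq0$, we obtain:

\begin{cor}\label{cor:pole}
In this situation, a pole of $\tor(M)$ at $x$ has order at most $-\chi(\Si)/2$. If $\chi(\Si)<0$, there is a pole of exactly this order if and only if $\theta$ is invertible modulo $t$.
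\end{cor}

The idea of applying Mayer--Vietoris to $\Si$ is B\'enard's. He also used it in \cite{Ben20} to bound the vanishing order of the adjoint torsion in terms of $\chi(\Si)$, and Kitayama \cite{Kitayama} used a similar splitting to control the top coefficient of the twisted Alexander polynomial.

Formula \eqref{eq:order} shows where the proof of (P) in \cite[Section 6]{Ben} goes wrong. That proof takes the order of the torsion to be $-v(\det\theta)$, for a map $\theta$ of the same kind, and sets out to show that $\theta$ degenerates modulo $t$. But the sign is the opposite one, and the term $\chi(\Si)/2$, which comes from the change of lattice across $\Si$, is missing. A degeneration of $\theta$ therefore works against the pole.

The non-constancy statements \cite[Corollaries 1.3 and 1.4]{Ben} were deduced from (P). Our example does not contradict them, and we do not prove them. We leave the following question open.

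\begin{question}
Does (P) hold for exteriors of knots in $S^3$? In general, do (a)--(d) imply that $\tor(M)$ is non-constant?
\end{question}

\begin{nota}
We write $\pi=\pi_1(M)$, $K=\mC((t))$ and $\cO=\mC[[t]]$, and $v$ is the order in $t$. For a representation $\rho$ of $\pi$ in $\SL_2(\mathbb F)$, where $\mathbb F$ is a field, $C^*(M,\rho)$ is the cellular cochain complex with coefficients in $\mathbb F^2$, and $H^*(M,\rho)$ is its cohomology.
\end{nota}

Sections \ref{sec:char} and \ref{sec:torsion} recall what we need about character varieties and torsion. Theorem \ref{theo:finite} is proved in Section \ref{sec:finite}, and Theorems \ref{theo:counter} and \ref{theo:ideal} in Section \ref{sec:ideal}. No result of \cite{Ben} is used.

\section{Character varieties, trees and incompressible surfaces}\label{sec:char}

In this section we collect standard facts, for which we refer to \cite{CS83,Sha}.

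\subsection{Character varieties}
The ring $\mC[X(M)]$ consists of the regular functions on $\Hom(\pi,\SL_2(\mC))$ that are invariant under conjugation. It is generated by finitely many of the trace functions $Y_\gamma(\rho)=\Tr\rho(\gamma)$. For a group with two generators $g,h$, the functions $Y_g,Y_h,Y_{gh}$ suffice. In that case
\[Y_{[g,h]}=Y_g^2+Y_h^2+Y_{gh}^2-Y_gY_hY_{gh}-2,\]
and a character is reducible exactly when this function takes the value $2$.

Let $X$ be a one-dimensional component of irreducible type, with smooth projective model $\hat X$. There is an absolutely irreducible representation $\rho\colon\pi\to\SL_2(\mC(X))$ with $\Tr\rho(\gamma)=Y_\gamma$ for all $\gamma$, called \emph{tautological} \cite[Proposition 3.4]{Mar}. A local parameter $t$ at a point $x\in\hat X$ embeds $\mC(X)$ in $K$, and we then regard $\rho$ as a representation in $\SL_2(K)$. The point $x$ is \emph{ideal} if $v(Y_\gamma)<0$ for some $\gamma$.

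\subsection{The tree and the associated surfaces}
The vertices of the tree $T$ of $\SL_2(K)$ are the homothety classes of $\cO$-lattices in $K^2$. Two vertices are adjacent when they have representatives $L'\subset L$ with $L/L'\simeq\mC$, see \cite{Serre}. The group $\pi$ acts on $T$ through $\rho$.

Let $f\colon\tilde M\to T$ be an equivariant map transverse to the midpoints of the edges. The preimage of the midpoints descends to a two-sided surface $\Si\subset M$, which is non-empty if $x$ is ideal. We say that $\Si$ is \emph{associated} to $x$ if it is incompressible, that is, if its components are $\pi_1$-injective and none is a sphere or boundary parallel. This is the construction used in \cite{Ben}. The group of a component of $\Si$ fixes a vertex of $T$, so it is conjugate into $\SL_2(\cO)$. Reducing modulo $t$ gives its residual representation.

\section{The Reidemeister torsion}\label{sec:torsion}

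In this section we fix our conventions and recall how to compute the torsion from a presentation. A general reference is \cite{Tur}.

\subsection{Torsion of a complex}
The torsion of a based acyclic cochain complex is defined up to sign. We normalize it so that a complex $C^i\xrightarrow{d}C^{i+1}$ has torsion $(\det d)^{(-1)^{i+1}}$. This is the normalization of Theorem 1.1 and of the examples in \cite{Ben}. We will use two standard properties.
\begin{enumerate}[(T1)]
\item Replacing the basis of each $C^i$ by its image under an automorphism $P_i$ multiplies the torsion by $\prod_i(\det P_i)^{(-1)^{i+1}}$.
\item If $C$ is a finite complex of based free $\cO$-modules and $C\otimes K$ is acyclic, then $v(\tor(C\otimes K))=\sum_i(-1)^i\len H^i(C)$.
\end{enumerate}
The first follows from the definition. The second follows by splitting $C$ into complexes $\cO\xrightarrow{t^k}\cO$.

The complex $C^*(M,\rho)$ is based by lifts of the cells and the standard basis of $\mathbb F^2$. Its torsion $\tor(M,\rho)$ depends only on the simple homotopy type of $M$ and on the conjugacy class of $\rho$.

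\subsection{Fox calculus}
Let $\langle g_1,\dots,g_n\mid r_1,\dots,r_{n-1}\rangle$ be a presentation of $\pi$ whose 2-complex is simple homotopy equivalent to $M$. With $V=\mathbb F^2$, its cochain complex is
\[V\xrightarrow{\ d^0\ }V^n\xrightarrow{\ d^1\ }V^{n-1},\qquad d^0=(\rho(g_j)-1)_j,\quad d^1=\big(\rho(\partial r_k/\partial g_j)\big)_{k,j}.\]
Write $A_1,\dots,A_n$ for the block columns of $d^1$. Let $D_i$ be the determinant of the square matrix obtained by deleting $A_i$, and put
\[e_i=\det(\rho(g_i)-1)=2-Y_{g_i}.\]

\begin{lem}[\cite{Kit96,Wada}]\label{lem:fox}
\begin{enumerate}[(i)]
\item For all $i,j$, we have $e_jD_i=e_iD_j$.
\item Suppose that $e_i\neq0$. Then $H^1(M,\rho)=0$ if and only if $D_i\neq0$. In that case $\rho$ is acyclic and $\tor(M,\rho)=D_i/e_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $i\neq j$, and let $B$ be the matrix $d^1$ with $A_i$ and $A_j$ deleted. The relation $d^1d^0=0$ reads $\sum_kA_k(\rho(g_k)-1)=0$. Column operations therefore give
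\[\det\big(B\mid A_j(\rho(g_j)-1)\big)=\det\big(B\mid -A_i(\rho(g_i)-1)\big).\]
The two sides are $e_jD_i$ and $e_iD_j$. No sign appears, because every block has two columns.

(ii) Since $\rho(g_i)-1$ is invertible, $d^0$ is injective, and the cochains whose $i$-th entry is zero form a complement to its image. The restriction of $d^1$ to this complement has kernel isomorphic to $H^1(M,\rho)$ and has determinant $D_i$. The assertions follow.
\end{proof}

\section{The case of a finite character}\label{sec:finite}

In this section we deduce Theorem \ref{theo:finite} from Lemma \ref{lem:fox}.

\begin{proof}[Proof of Theorem \ref{theo:finite}]
Collapse $M$ onto a 2-complex and contract a maximal tree. Since $\chi(M)=0$, this gives a presentation as above. Adding a generator together with its defining relation is an elementary expansion, so we may assume that the $Y_{g_i}$ generate $\mC[X(M)]$. Then $e_1,\dots,e_n$ generate the maximal ideal of the trivial character $\xi_0$. Each $D_i$ is a polynomial in $\rho$ that is invariant under conjugation, so it also belongs to $\mC[X(M)]$.

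We claim that $\xi_0\notin X$. The values $D_i(\xi_0)$ are the squares of the maximal minors of the matrix of exponent sums of the relators. This matrix has rank $n-1$ because $b_1(M)=1$, so $D_i(\xi_0)\neq0$ for some $i$. Near $\xi_0$ we then have
\[e_j=e_i\,D_j/D_i\quad\text{for every }j.\]
Thus the maximal ideal of the local ring of $X(M)$ at $\xi_0$ is principal. The characters of the diagonal representations that factor through $\pi\to\mZ$ form a curve through $\xi_0$. Hence the local ring is regular of dimension one, and this curve is the only component through $\xi_0$. Its characters are reducible, which proves the claim.

The open sets $\{e_i\neq0\}$ therefore cover $X$. By Lemma \ref{lem:fox}(i), the regular functions $D_i/e_i$ on these sets glue to a regular function $\tor(M)$ on $X$. Lemma \ref{lem:fox}(ii) gives its zeros and its values.
\end{proof}

\begin{remk}
The proof is valid over any algebraically closed field of characteristic zero. If $X$ is a curve and $\tor(M)\neq0$, Lemma \ref{lem:fox}(ii) over $\mC(X)$ shows that the tautological representation is acyclic with torsion $\tor(M)$. This is the definition of the torsion function in \cite{Ben}. On a geometric component we do have $\tor(M)\neq0$, since every lift of the holonomy of a one-cusped manifold is acyclic \cite[Theorem 0.2]{MP}.
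\end{remk}

\section{The torsion at ideal points}\label{sec:ideal}

In this section we first construct the manifold of Theorem \ref{theo:counter} (Subsection \ref{sub:manifold}) and study one of its ideal points (Subsection \ref{sub:point}). We then prove Theorem \ref{theo:ideal} (Subsection \ref{sub:formula}), independently of the example.

\subsection{The manifold}\label{sub:manifold}
Let $F$ be a one-holed torus, based on its boundary. Let $p,q$ be a standard pair of simple curves generating $\pi_1(F)$, with $\partial F=pqp^{-1}q^{-1}$. The product $F\times[0,1]$ is a solid torus with core $p\times\{\frac12\}$, with one 1-handle attached. The exterior of this core has fundamental group $\langle p,a,b\mid pa=ap\rangle$. Here $a$ is a meridian of the core, $b=q\times\{0\}$ and $ba=q\times\{1\}$.

Perform the Dehn surgery on the core that imposes $p=a^3$. The result is again a handlebody $H$, whose group $G$ is free on $a,b$. The two copies $F_0,F_1$ of $F$ in $\partial H$ induce the maps
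\[i_0\colon(p,q)\mapsto(a^3,b),\qquad i_1\colon(p,q)\mapsto(a^3,ba).\]
These are injective, and their images $\Gamma_0,\Gamma_1$ are proper subgroups of $G$.

Let $h$ be the square of a Dehn twist along $q$, with $h_*(p)=pq^2$ and $h_*(q)=q$. We define $M$ by gluing $F_1$ to $F_0$ through $h$. It is orientable, and its boundary is a torus. Its group is the HNN extension of $G$ with the relations $\mu\,i_1(\gamma)\mu^{-1}=i_0(h_*\gamma)$, which is \eqref{eq:group}. In particular $H_1(M;\mZ)=\mZ\oplus\mZ/2$. The peripheral subgroup is generated by $\mu$ and $\lambda=a^3ba^{-3}b^{-1}$.

The surface $F$ is incompressible in $M$, and $M$ is a Haken manifold. Both $M$ and the 2-complex of \eqref{eq:group} are aspherical, and the Whitehead group of $\pi$ vanishes \cite{Wal78}. Hence they are simple homotopy equivalent, and Lemma \ref{lem:fox} applies to \eqref{eq:group}.

\begin{lem}\label{lem:hyp}
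The manifold $M$ is hyperbolic.
\end{lem}

\begin{proof}
By Thurston's hyperbolization theorem for Haken manifolds \cite{Thu}, it suffices to show that $M$ is not Seifert fibered and that its incompressible tori are boundary parallel. In a Seifert fibration, $F$ would be isotopic to a horizontal surface, because $\chi(F)<0$. It would then cut $M$ into a product, which is impossible since $\Gamma_0\neq G$.

We use twice the fact that an incompressible surface that is homotopic, relative to its boundary, into an incompressible part of the boundary of an irreducible manifold is parallel into that part \cite[Section 5]{Wal68}. Let $S$ be an incompressible torus meeting $F$ in as few curves as possible. Since $G$ is free, $S$ does meet $F$. The curves of $S\cap F$ are essential, and they cut $S$ into annuli in $H$. By minimality, no annulus is homotopic into $F_0\cup F_1$ relative to its boundary.

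We claim that each end of such an annulus is homologous, in the copy $F_i$ containing it, to a multiple of $p$. There are two cases.
\begin{itemize}
\item Both ends lie in $F_i$. The class of an end then belongs to $\Gamma_i\cap g\Gamma_ig^{-1}$ for some $g\in G\setminus\Gamma_i$. Since $G=\langle a\rangle\ast_{\langle a^3\rangle}\Gamma_i$, this class is conjugate in $\Gamma_i$ to a power of $a^3$.
\item One end lies in $F_0$ and the other in $F_1$. In the quotient $\langle a,b\mid a^3\rangle=\mZ/3\ast\mZ$, the ends become $b^r$ and $(ba)^s$, where $r$ and $s$ are their exponent sums in $q$. These elements are conjugate only if $r=s=0$.
\end{itemize}

Each curve of $S\cap F$ occurs as an end on both sides of $F$. Its class $c\in H_1(F)$ thus satisfies $c\in\mZ p$ and $h_*c\in\mZ p$. Hence $c=0$, and the curve is parallel to $\partial F$.

Join each of these curves to the base point inside $F$, so that it represents $\lambda$. A spanning arc of an annulus then gives an element of $G$ that conjugates $\lambda$ to $\lambda^{\pm1}$. This element is a power of $\lambda$, because $G$ is free and $\lambda$ is not a proper power. So $\pi_1(S)\subset\langle\lambda,\mu\rangle$, and $S$ is boundary parallel.
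\end{proof}

\subsection{An ideal point where the torsion vanishes}\label{sub:point}
Let $X$ be a geometric component of $X(M)$. On $X$, put
\[z=Y_a,\qquad u=Y_b,\qquad m=Y_\mu,\qquad w=Y_{b\mu}.\]
The second relation of \eqref{eq:group} says that $a=b^{-1}\mu^{-1}b\mu$. So $b$ and $\mu$ generate $\pi$, and $u,m,w$ generate $\mC[X]$.

The same relation gives $Y_{ab}=u$. The recursion $Y_{a^{k+1}b}=zY_{a^kb}-Y_{a^{k-1}b}$ then gives $Y_{a^3b}=u(z^2-z-1)$. By the first relation, $Y_{a^3}=Y_{a^3b^2}=uY_{a^3b}-Y_{a^3}$, that is,
\begin{equation}\label{eq:curve}
u^2(z^2-z-1)=2z(z^2-3).
\end{equation}
The first relation also shows that $b^2\mu$ is conjugate to $\mu$. Hence $uw-m=m$, or $uw=2m$. The formula for the trace of a commutator now gives $z+2-u^2=w^2-m^2$, and so
\begin{equation}\label{eq:m}
m^2(4-u^2)=u^2(z+2-u^2).
\end{equation}

\begin{lem}\label{lem:point}
There is a point $x\in\hat X$ at which $z=-1$, $u=-2$, $v(z+1)=2$ and $v(m)=v(w)=-1$. In particular $x$ is an ideal point.
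\end{lem}

\begin{proof}
Suppose that $z$ is constant. Then $z\neq2$, because $X$ is of irreducible type. By \eqref{eq:curve}, $u$ is constant, and by \eqref{eq:m}, $u^2\neq4$. It follows that $m$ and $w$ are constant, which is absurd.

So $(z,u)$ is a non-constant map from $X$ to the curve $E$ defined by \eqref{eq:curve}. This curve is irreducible, since $2z(z^2-3)/(z^2-z-1)$ is not a square in $\mC(z)$. Hence $\hat X\to\hat E$ is onto. Its degree is at most $2$, by \eqref{eq:m} and $w=2m/u$.

The point $(z,u)=(-1,-2)$ lies on $E$, and $z+1$ is a local parameter there. Let $x$ be a point above it, so that $v(z+1)\in\{1,2\}$. Equation \eqref{eq:curve} can be rewritten as
\[4-u^2=-\frac{2(z-2)(z-1)(z+1)}{z^2-z-1},\]
so $v(4-u^2)=v(z+1)$. The right-hand side of \eqref{eq:m} equals $-12$ at $x$. Therefore $2v(m)+v(z+1)=0$, which forces $v(z+1)=2$ and $v(m)=-1$. Finally $v(w)=v(2m/u)=-1$.
\end{proof}

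\begin{proof}[Proof of Theorem \ref{theo:counter}]
We take the point $x$ of Lemma \ref{lem:point}, and we denote an element of $\pi$ and its tautological image by the same letter.
\smallbreak

\emph{A normal form.} Since $v(m)=-1$, the eigenvalues $\sigma^{\pm1}$ of $\mu$ lie in $K$, and we may take $v(\sigma)=-1$. By irreducibility, we can conjugate in $\GL_2(K)$ so that
\[
\mu=\begin{pmatrix}\sigma&0\\0&\sigma^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}\beta&1\\ \kappa&u-\beta\end{pmatrix},\qquad
ba=\mu^{-1}b\mu=\begin{pmatrix}\beta&\sigma^{-2}\\ \sigma^2\kappa&u-\beta\end{pmatrix}.
\]
Computing the traces $w$ and $z$ gives
\[\beta=\frac{w-u\sigma^{-1}}{\sigma-\sigma^{-1}},\qquad \kappa=\frac{2-z}{(\sigma-\sigma^{-1})^2}.\]
Thus $v(\beta)=0$ and $v(\kappa)=2$. Both $b$ and $ba$ have entries in $\cO$, so $G$ maps into $\SL_2(\cO)$.
\smallbreak

\emph{Hypotheses (a) and (b).} The group $G$ fixes the vertex $s=[\cO^2]$, and $\mu s$ is at distance $2$ from $s$. The group $\Gamma_0=\mu\Gamma_1\mu^{-1}$ fixes both $s$ and $\mu s$, so it fixes the segment between them.

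Write $M$ as the union of $H$ and a product neighborhood of $F$. Send the lift $\tilde H$ of $H$ stabilized by $G$ to $s$. Send the lift of the product neighborhood lying between $\tilde H$ and $\mu\tilde H$, whose stabilizer is $\Gamma_0$, linearly onto $[s,\mu s]$. This extends to an equivariant map $\tilde M\to T$. The resulting surface $\Si$ consists of two parallel copies of $F$. It is incompressible, so it is associated to $x$. Cutting $M$ along one copy gives the handlebody $H$.
\smallbreak

\emph{Hypotheses (c) and (d).} The element $b$ of the surface group $\Gamma_0$ has residual trace $-2$, so the residual representation is non-trivial. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
1+a+a^2=(z+1)\,a.
\end{equation}
Multiplying by $a-1$ gives $a^3\equiv1$ modulo $t$. Hence the boundary curve $\lambda=a^3ba^{-3}b^{-1}$ is residually the identity, and its residual trace is $2$.
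\smallbreak

\emph{The torsion.} We apply Lemma \ref{lem:fox} to \eqref{eq:group}, deleting the block column of $\mu$:
\[
(2-m)\tor(M)=\det\begin{pmatrix}(\mu-1)(1+a+a^2)&-a^3(1+b)\\ \mu b&\mu-1\end{pmatrix}.
\]
The block $\mu b$ has determinant $1$. Taking its Schur complement and using \eqref{eq:CH}, we get
\begin{equation}\label{eq:tors}
(2-m)\tor(M)=\det\Big(a^3(1+b)+(z+1)(\mu-1)\,ab^{-1}(1-\mu^{-1})\Big).
\end{equation}
The entries of $a$ and $b^{\pm1}$ lie in $\cO$. Those of $\mu^{\pm1}$ have valuation at least $-1$, and $v(z+1)=2$. So the matrix in \eqref{eq:tors} has entries in $\cO$. Since $v(2-m)=-1$, we conclude that $v(\tor(M))\geq1$.
\end{proof}

\begin{remk}
Replacing the torsion by its inverse would not rescue (P). Consider a point of $\hat X$ above $(z,u)=(1,2)$. The same arguments, with $z-1$ in place of $z+1$, show that it is an ideal point with the same associated surface. It satisfies (a)--(d), now with $a^3\equiv-1$.

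There the torsion has a simple pole. Indeed, write the matrix in \eqref{eq:tors} as $P+Q$ with $P=a^3(1+b)$. Its determinant is $\det P+\det Q+\Tr(P'Q)$, where $P'=(1+b^{-1})a^{-3}$. We have $\det P\in\cO$, and $\det Q=(z+1)^2(2-m)^2$ has valuation $-2$. The only term of $\Tr(P'Q)$ involving both $\mu$ and $\mu^{-1}$ is $-(z+1)\Tr(\mu^{-1}P'\mu\,ab^{-1})$, which lies in $\cO$ because $\mu^{-1}\Gamma_0\mu\subset G$. So $v(\Tr(P'Q))\geq-1$, and $v(\tor(M))=-1$.
\end{remk}

\begin{remk}
For readers who wish to test the example numerically, a longer expansion of \eqref{eq:tors}, which we omit and do not use, gives
\[\tor(M)=(z+1)\big(2z+2-2m+(z-1)w\big).\]
\end{remk}

\subsection{The order of the torsion}\label{sub:formula}
We return to a general manifold $M$, under the hypotheses of Theorem \ref{theo:ideal}. We use the fact that $T$ is bipartite, as Culler and Shalen do in \cite{CS04}.

Each vertex of $T$ has a unique representative $g\cO^2$, with $g\in\GL_2(K)$, such that $v(\det g)\in\{0,1\}$. We call this number the \emph{type} of the vertex. The group $\SL_2(K)$ preserves types and these representatives. Every edge joins a lattice of type $0$ to a sublattice of it of type $1$.

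The map $f$ sends each region of $\tilde M$ complementary to the lift of $\Si$ into the star of one vertex. Sorting the regions by type gives a splitting
\[M=M_0\cup_\Si M_1,\]
whose pieces may be disconnected. The chosen lattices form local systems $\cL_0$ on $M_0$ and $\cL_1$ on $M_1$, with $\cL_1\subset\cL_0$ along $\Si$. We define
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta\colon H^1(M_0,\cL_0)\oplus H^1(M_1,\cL_1)&\longrightarrow H^1(\Si,\cL_0)\\
(Z_0,Z_1)&\longmapsto Z_0|_\Si-Z_1|_\Si.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:ideal}]
Each component of $M_0$, $M_1$ or $\Si$ is homotopy equivalent to a wedge of circles. So its cohomology is computed by a complex $L\to L^r$, where $L$ is its lattice. It also contains a component of $\Si$, and hence a loop $\gamma$ such that $\det(\rho(\gamma)-1)=2-Y_\gamma$ is a unit of $\cO$. The map $L\to L^r$ is therefore injective modulo $t$. It follows that the cohomology of $M_0$, $M_1$ and $\Si$ is free over $\cO$ and concentrated in degree $1$.

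Triangulate $M$ so that $\Si$ is a subcomplex. Let $C\subset C^*(M,\rho)$ consist of the cochains with values in $\cL_1$ on the simplices of $M_1$, and in $\cL_0$ on the other simplices. It is a complex of free $\cO$-modules with $C\otimes K=C^*(M,\rho)$, and it fits into the exact sequence
\[0\to C\to C^*(M_0,\cL_0)\oplus C^*(M_1,\cL_1)\to C^*(\Si,\cL_0)\to0.\]
Thus $H^1(C)=\ker\theta$ and $H^2(C)=\operatorname{coker}\theta$, and the other cohomology groups vanish. Since $C\otimes K$ is acyclic, $\theta$ is injective between modules of equal rank. By (T2), the torsion computed in an $\cO$-basis of $C$ has valuation
\[\len(\operatorname{coker}\theta)=v(\det\theta).\]

We obtain such a basis from the standard one by choosing, on each simplex, a basis of its lattice. The determinant of this change has valuation $1$ on the simplices of $M_1$, and valuation $0$ on the others. By (T1),
\[v(\det\theta)=v(\tor(M))-\chi(M_1).\]
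Finally, no component of $\Si$ is a disk, so $\partial\Si$ is essential in the torus $\partial M$. Hence $\partial M_1$ is the union of $\Si$ and some annuli, and $\chi(M_1)=\frac12\chi(\partial M_1)=\frac12\chi(\Si)$.
\end{proof}

\end{document}
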